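\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\OH}{\Omega_{\mathrm H}}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\title{Throat condition and Blandford--Znajek power\\ of rotating wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Blandford--Znajek power of the Kerr-type Damour--Solodukhin wormhole from a magnetosphere that covers both sides of the throat. A steady field that is force-free everywhere gives no net power, so emission requires dissipation. For a current sheet at the throat that has no energy supply of its own and feels no meridional force, we prove a throat condition that holds at any spin and replaces the Znajek horizon condition. For a monopole field and slow rotation, it determines the angular velocity of the field lines uniquely and gives the power in closed form. The power of each mouth falls from the Kerr value to zero as the ergoregion shrinks. The deformation of the metric therefore acts at leading order in the spin, and not two orders higher as previously found.
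\end{abstract}

\section{Introduction}

General relativity admits compact objects that look much like black holes and yet have no event horizon. Traversable wormholes are among the most studied \cite{MT}. In them the horizon gives way to a throat, through which matter and fields reach a second asymptotic region. The Damour--Solodukhin wormhole \cite{DS} and its rotating version \cite{Bueno} are convenient models, because one parameter $\lambda$ measures their departure from a black hole.

It is natural to ask whether such objects can power jets. The standard engine for a black hole is the Blandford--Znajek (BZ) mechanism \cite{BZ}. Its power follows from two relations between the current and the angular velocity of the field lines. One is the Znajek condition at the horizon \cite{Znajek}, and the other is the absence of radiation coming from infinity \cite{Michel,GJ}. There is good evidence that the ergoregion is the essential ingredient \cite{Komissarov,Toma}, and simulations find Poynting fluxes in spacetimes with an ergoregion and no horizon \cite{Ruiz}. East and Yang \cite{EY} attributed these fluxes to current sheets. They also remarked that it is unclear which boundary condition such a sheet imposes on a steady solution.\footnote{Pan \cite{Pan} has used the condition $B^2=E^2$ on the equatorial sheet of a Kerr black hole. A counterpart of that condition will emerge here on a band of the throat.}

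For wormholes, Ertola Urtubey, P\'erez and Romero \cite{EPR} prescribed a magnetic field around the rotating Damour--Solodukhin solution. They obtained a flux comparable to that of a Kerr black hole for spins $a\gtrsim0.94$. Ertola Urtubey and P\'erez \cite{EP} then solved the stream equation to second order in $a$ on one side of the throat. They found the Kerr values of the angular velocity and the current, and a power that depends on $\lambda$ only at order $a^4$. The continuation of the field through the throat was left open. Accretion simulations do cover both sides \cite{Combi,Xia}, and those of \cite{Combi} show hot plasma collecting at the throat. To our knowledge, however, no counterpart of the Znajek condition is available for a wormhole.

The goal of this work is to find that condition and the power that follows from it. The main results are the throat condition of Section~\ref{sec:throat}, the angular velocity \eqref{w} and the power \eqref{power}. Sections~\ref{sec:bz} and \ref{sec:param} are exact in $a$ and $\lambda$. The slow-rotation formulas are proved for every family of solutions that approaches the monopole in the sense of Section~\ref{sec:omega}. In the Appendix we construct such a family by matched asymptotic expansions, as is usual for the BZ monopole \cite{Armas,Camilloni}. That construction is formal, and we do not prove an existence theorem for the nonlinear equation.

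\section{Rotating wormhole spacetime}

We set $G=c=M=1$ and take $0<a<1$, $\lambda>0$. The line element is \cite{Bueno}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2
+\frac{\Sigma}{\hat\Delta}dr^2+\Sigma\,d\theta^2 ,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$ and $\hat\Delta=\Delta-2\lambda^2r$. The throat lies at the larger root of $\hat\Delta$,
\begin{equation}
r_+=1+\lambda^2+\sqrt{(1+\lambda^2)^2-a^2},\qquad \Delta(r_+)=2\lambda^2r_+>0 .
\end{equation}
To cover both sides we use a coordinate $\xi$, with $\xi=0$ at the throat, defined by
\begin{equation}
\left(\frac{dr}{d\xi}\right)^2=\Delta\hat\Delta .
\label{xi}
\end{equation}
Then $r$ is a smooth even function of $\xi$, and the two infinities are at $\xi=\pm\xi_\infty$. The poloidal part of the metric is $\Sigma(\Delta\,d\xi^2+d\theta^2)$, and $\sqrt{-g}=\Sigma\Delta\sin\theta$.

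The ergoregion is the open set $\Delta<a^2\sin^2\theta$. It is nonempty exactly when $\lambda<\lc=a/2$ \cite{EPR}. We write
\begin{equation}
s=\lambda/\lc ,
\end{equation}
and denote by $\OH=a/4+O(a^3)$ the angular velocity of a Kerr horizon with the same $a$.

\subsection{Angular velocities of light}

For the vector $\chi=\partial_t+\Omega\,\partial_\phi$ we define
\begin{equation}
N\equiv-\chi\cdot\chi
=\frac{\Delta(1-a\Omega\sin^2\theta)^2-\sin^2\theta\,[(r^2+a^2)\Omega-a]^2}{\Sigma}
=g_{\phi\phi}(\Omega-\Omega_-)(\Omega_+-\Omega).
\label{N}
\end{equation}
The roots satisfy $\Omega_-<\omega<\Omega_+$, where $\omega=-g_{t\phi}/g_{\phi\phi}>0$ is the frame-dragging frequency. With $z=\sqrt\Delta/\sin\theta$, the smaller root and its radial derivative are
\begin{equation}
\Omega_-=\frac{a-z}{r^2+a^2-a\sqrt\Delta\sin\theta},\qquad
\partial_r\Omega_-=-\frac{\Sigma\,\partial_rz+2r(a-z)}{(r^2+a^2-a\sqrt\Delta\sin\theta)^2}.
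\label{Om}
\end{equation}
Thus $\Omega_->0$ exactly in the ergoregion. In its closure, $\Omega_-$ increases with $\sin\theta$ and strictly decreases with $r$, because $r\ge r_+>1$. The maximum is reached on the equator of the throat:
\begin{equation}
\Omega_*=\frac{a-\lambda\sqrt{2r_+}}{r_+^2+a^2-a\lambda\sqrt{2r_+}} .
\label{Ostar}
\end{equation}
Equations \eqref{N} and \eqref{Om} also show that the derivative of $N$ at fixed $\Omega$ obeys
\begin{equation}
\frac{\partial N}{\partial r}>0\qquad\text{wherever}\qquad\Omega=\Omega_-\ge0 .
\label{Nr}
\end{equation}

\section{Blandford--Znajek mechanism in a spacetime with two ends}\label{sec:bz}

We consider a stationary, axisymmetric test field with $\mathbf E\cdot\mathbf B=0$, in Heaviside--Lorentz units. It can be written as \cite{GJ}
\begin{equation}
F=d\Psi\wedge(d\phi-\Omega\,dt)+\frac{\Sigma I}{\sin\theta}\,d\theta\wedge d\xi .
\end{equation}
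The level curves of $\Psi$ are the poloidal field lines, and $\Omega$ is constant on each of them. We denote partial derivatives of $\Psi$ by subscripts. Direct computation gives
\begin{align}
\tfrac12F_{\mu\nu}F^{\mu\nu}&=\frac{N|\nabla\Psi|^2+I^2}{\Delta\sin^2\theta},
\qquad|\nabla\Psi|^2=\frac{\Psi_\xi^2+\Delta\Psi_\theta^2}{\Sigma\Delta},\label{F2}\\
\sqrt{-g}\,\left(T^\xi{}_\phi,\,T^\theta{}_\phi\right)&=I\,(\Psi_\theta,-\Psi_\xi),
\qquad\left(T^\xi{}_t,\,T^\theta{}_t\right)=-\Omega\left(T^\xi{}_\phi,\,T^\theta{}_\phi\right).\label{T}
\end{align}
The power that crosses a surface of constant $\xi$, toward increasing $\xi$, is therefore
\begin{equation}
P(\xi)=2\pi\int_0^\pi\Omega I\,\Psi_\theta\,d\theta .
\label{P}
\end{equation}

Let $f_\nu=-\nabla_\mu T^\mu{}_\nu$ be the force density on the plasma, and let $D=\Psi_\theta\partial_\xi-\Psi_\xi\partial_\theta$ be the derivative along the field. From \eqref{T},
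\begin{equation}
\sqrt{-g}\,f_\phi=-DI,\qquad\sqrt{-g}\,f_t=\Omega\,DI .
\label{f}
\end{equation}
If $f=0$ everywhere, $P(\xi)$ is constant, and whatever leaves one mouth has entered through the other. Net emission thus requires $f\neq0$ somewhere. We allow this, also in thin sheets where $I$ jumps, under three assumptions:
\begin{itemize}
\item[(i)] Outside the sheets the field is not electrically dominated: $F_{\mu\nu}F^{\mu\nu}\ge0$.
\item[(ii)] No radiation comes from infinity. At the end of an open field line $I=\pm\Omega\,\mathcal G$ with $\mathcal G>0$, the upper sign applying where the field points outward. For asymptotically radial lines $\mathcal G=\sin\theta\,|\Psi_\theta|$ \cite{Michel,GJ}. For an asymptotically uniform field, with $\Psi=0$ on the axis, $\mathcal G=2|\Psi|$ \cite{EY}.
\item[(iii)] The plasma is \emph{passive}: $f$ is zero or a future-directed causal vector.
\end{itemize}
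The last assumption says that no observer sees the plasma give energy to the field. It excludes, for example, a disk that drives the field with its own orbital energy.

Equations \eqref{f} give $f\cdot\chi=0$. A nonzero causal vector cannot be orthogonal to a timelike one, so $N\le0$ wherever $DI\ne0$. Contracting $f$ with the timelike vector $\partial_t+\omega\,\partial_\phi$ shows that $(\omega-\Omega)DI>0$ at such points. Hence
\begin{equation}
DI>0\ \Longrightarrow\ \Omega\le\Omega_-,\qquad\qquad DI<0\ \Longrightarrow\ \Omega\ge\Omega_+>0,
\label{signs}
\end{equation}
and the same holds for jumps of $I$.

Now take a field line on which $\nabla\Psi\ne0$ and whose two ends are at infinity, on the same side or not. By (ii), the total change of $I$ along it is $\Omega$ times a positive number. There are three cases.
\begin{itemize}
\item If $\Omega<0$, then $I$ decreases somewhere, which contradicts \eqref{signs}.
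\item If $\Omega>0$, then $I$ increases somewhere. At that point $0<\Omega\le\Omega_-$, so the point is in the ergoregion.
\item If $\Omega=0$, then $I$ cannot decrease and vanishes at both ends, so $I\equiv0$. By \eqref{F2} and (i), $N=-g_{tt}\ge0$ along the line, which therefore avoids the ergoregion.
\end{itemize}
We have proved the following.

\medskip\noindent
\emph{Under (i)--(iii), an open field line carries energy to infinity if and only if it enters the ergoregion. In that case it crosses a dissipative point of the ergoregion, at which}
\begin{equation}
0<\Omega\le\Omega_-\le\Omega_* .
\label{window}
\end{equation}
\emph{On all other open lines $\Omega=I=0$.}
\medskip

This adapts to two ends the argument that Toma and Takahara \cite{Toma} gave for field lines in the Kerr ergoregion, with (iii) in place of their particle model. It bounds $\Omega$ but does not determine it. For that we need a model of the dissipative region.

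\subsection{A model for the throat}

A wormhole can carry a monopole field without magnetic charges, since the flux passes through the throat \cite{Kardashev}. We assume that $\Psi_\theta>0$ off the axis and that all field lines are asymptotically radial and join the two infinities.\footnote{Reversing the field in one hemisphere gives the split monopole used in \cite{BZ,EP}. The additional equatorial sheet is not crossed by field lines, and the power is unchanged.} We take the two sides to be mirror images, so that $\Psi$ is even in $\xi$ and $I$ is odd. All dissipation is placed in a sheet at $\xi=0$.

For $\xi>0$ the field is force-free. Then $I=I(\Psi)$, and the stream equation \cite{BZ,GJ} takes the form
\begin{equation}
\partial_\xi\!\left(\frac{N\Psi_\xi}{\Delta}\right)-\frac{\beta\,\Psi_\xi^2}{2\Delta}+\cS=0,
\label{stream}
\end{equation}
where
\begin{equation}
\cS=\sin\theta\,\partial_\theta\!\left(\frac{N\Psi_\theta}{\sin\theta}\right)-\frac12\beta\,\Psi_\theta^2+\Sigma I\frac{dI}{d\Psi},
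\qquad\beta=\frac{\partial N}{\partial\Omega}\frac{d\Omega}{d\Psi}.
\label{S}
\end{equation}
Here $N$ is evaluated at $\Omega(\Psi)$, and $\partial_\xi$, $\partial_\theta$ also act on that argument.

The four-momentum absorbed by the sheet is minus the jump of $\sqrt{-g}\,T^\xi{}_\nu$. In terms of the values at $\xi=0^+$,
\begin{equation}
p_\phi=-2I\Psi_\theta,\qquad p_t=-\Omega\,p_\phi,\qquad p_\xi=0,\qquad
p_\theta=-\frac{2N\Psi_\xi\Psi_\theta}{\Delta\sin\theta}.
\label{p}
\end{equation}
We close the problem by requiring that the sheet feel no meridional force:
\begin{equation}
N\Psi_\xi=0\qquad\text{at }\xi=0^+ .
\label{bc}
\end{equation}
Where $N\neq0$, this says that the surface current has no azimuthal part. It then flows along the tangential electric field, as in an isotropic conductor. No value of the resistivity is prescribed.

\subsection{The throat condition}\label{sec:throat}

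Fix an angle $\theta$ at which the throat is in the ergoregion. Suppose that, near this ray and within the closed ergoregion, $\Psi$ is $C^2$ up to $\xi=0^+$ and $\Omega$, $I$ are $C^1$. By \eqref{window}, $\Omega\ge0$ everywhere and $\Omega\le\Omega_-$ at the throat. The chain rule gives
\begin{equation}
\partial_\xi N=\frac{\partial N}{\partial r}\frac{dr}{d\xi}+\beta\,\Psi_\xi .
\label{chain}
\end{equation}

Suppose first that $\Omega=\Omega_-$ at the throat. There $N=0$ and $dr/d\xi=0$, so \eqref{stream} reduces to $\beta\Psi_\xi^2=-2\Delta\cS$. Hence $\beta\cS\le0$.

Suppose next that $\Omega<\Omega_-$ at the throat. Then $N<0$ there, and \eqref{bc} gives $\Psi_\xi=0$. Since $\Omega_-$ vanishes on the ergosurface, there is a first $\xi_{\mathrm L}>0$ at which $\Omega=\Omega_-$. This is the inner light surface. We have $N<0$ on $[0,\xi_{\mathrm L})$, and so $\partial_\xi N\ge0$ at $\xi_{\mathrm L}$.

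Assume that $\cS>0$ on all of $[0,\xi_{\mathrm L}]$. At any zero of $\Psi_\xi$ in $[0,\xi_{\mathrm L})$, equation \eqref{stream} gives $\Psi_{\xi\xi}=-\Delta\cS/N>0$. Thus $\Psi_\xi$ becomes positive as it leaves the throat and cannot return to zero before $\xi_{\mathrm L}$. At $\xi_{\mathrm L}$, where $N=0$, equations \eqref{stream} and \eqref{chain} give
\begin{equation}
\frac12\left(\partial_\xi N+\frac{\partial N}{\partial r}\frac{dr}{d\xi}\right)\Psi_\xi=-\Delta\cS .
\end{equation}
The bracket is positive by \eqref{Nr}. The left side is therefore nonnegative while the right side is negative, which is a contradiction. If $\cS<0$ on the whole interval, the same argument applies with the signs of $\cS$ and $\Psi_\xi$ reversed. We arrive at the throat condition.

\medskip\noindent
\emph{For every $a$ and $\lambda<\lc$, one of the following holds at each such angle:}
\begin{itemize}
\item[(A)] \emph{the light surface lies on the throat, $\Omega=\Omega_-$, and $\beta\cS\le0$ there;}
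\item[(B)] \emph{the light surface lies off the throat, and $\cS$ vanishes at some point of $[0,\xi_{\mathrm L}]$.}
\end{itemize}

\section{Results}

\subsection{Range of parameters}\label{sec:param}

If $\lambda\ge\lc$, no open field line carries energy. If $\lambda<\lc$, some lines of any monopole field enter the ergoregion. Every such field that satisfies (i)--(iii) then has positive power, and none is force-free everywhere. The threshold is thus $s<1$ at any spin. The restriction $a\ge0.94281$ of \cite{EPR}, which came from placing the inner edge of a disk in the ergoregion, is not needed.

Inequality \eqref{window} also limits the power of the asymptotically uniform field considered in \cite{EPR}, provided that its lines are open and (i)--(iii) hold. Take $\Psi=0$ on the axis and $\Psi\ge0$, and let $\Phi_{\mathrm E}$ be the supremum of $2\pi\Psi$ over the ergoregion. The two jets on one side carry
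\begin{equation}
P=4\pi\int_0^{\Phi_{\mathrm E}/2\pi}2\,\Omega^2\,\Psi\,d\Psi\le\frac{\Omega_*^2\,\Phi_{\mathrm E}^2}{\pi},
\label{bound}
\end{equation}
with $\Omega_*$ given by \eqref{Ostar}. This bound involves no expansion in the spin.

\subsection{Angular velocity of the field lines}\label{sec:omega}

An ergoregion survives the limit $a\to0$ only if $\lambda$ tends to zero with $a$. We therefore fix $s\in(0,1)$ and set $\lambda=sa/2$. We normalize the flux through a hemisphere to $\Phi=2\pi$ and consider a family of solutions that \emph{approaches the monopole}. By this we mean that, for some finite set $\mathcal E$ of angles containing the poles:
\begin{itemize}
\item $\Psi\to-\cos\theta$ uniformly, and $\Psi_\theta$ stays bounded.
\item $\Omega/\OH$, as a function of $\arccos(-\Psi)$, converges uniformly to a continuous function $w$.
\item On compact sets of angles that avoid $\mathcal E$, the solutions are as smooth as in Section~\ref{sec:throat}. On those sets the first derivative of $\Omega/\OH$ converges uniformly, and so do $\Psi_\theta$ and $\Psi_{\theta\theta}$, for $0\le\xi\le\xi_\infty$.
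\end{itemize}
We make no hypothesis on the size of the $\xi$ derivatives, nor on the form of $w$. Condition (ii) gives $I/\OH\to w\sin^2\theta$, together with the first derivative away from $\mathcal E$.

In the closed ergoregion $r=2+O(a^2)$, and \eqref{N} becomes
\begin{equation}
N=\tfrac14\Delta-4\sin^2\theta\,(\OH-\Omega)^2+O(a^4).
\label{Nslow}
\end{equation}
At the throat $\sqrt\Delta=sa+O(a^3)$, so there
\begin{equation}
\frac{\Omega_-}{\OH}\to w_-(\theta)=1-\frac{s}{\sin\theta}.
\end{equation}
From \eqref{window} we get $0\le w\le\max(0,w_-)$. In particular $w=0$ for $\sin\theta\le s$.

We now insert \eqref{Nslow} in \eqref{S}. The term $\Delta/4$ drops out, because it is independent of $\theta$ and $\partial_\theta(\Psi_\theta/\sin\theta)\to0$. For $\theta\notin\mathcal E$, uniformly along the ray within the closed ergoregion,
\begin{align}
\frac{\beta}{\OH^2}\to b&=8\sin\theta\,(1-w)\frac{dw}{d\theta},\\
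\frac{\cS}{\OH^2}\to S&=-4\sin\theta\frac{d}{d\theta}\left[(1-w)^2\sin^2\theta\right]
-4\sin^3\theta\,(1-w)\frac{dw}{d\theta}
+\frac{2}{\sin\theta}\frac{d}{d\theta}\left(w^2\sin^4\theta\right).
\end{align}
The three terms of $S$ combine into
\begin{equation}
S=-\frac{2}{\sin\theta}\frac{dQ}{d\theta},\qquad Q=(1-2w)\sin^4\theta .
\label{Q}
\end{equation}
This limit does not depend on $\xi$, so the unknown position of the zero in (B) plays no role.

Let $\theta_0=\arcsin s$ and take $\theta\in(\theta_0,\pi/2)$ outside $\mathcal E$. The southern hemisphere is treated in the same way.
\begin{itemize}
\item If $w<w_-$, alternative (B) holds for small $a$. Hence $S=0$.
\item If $w=w_-$, then $w-w_-$ has a maximum at $\theta$, so $dw/d\theta=dw_-/d\theta>0$ and $b>0$. Under either (A) or (B) we have $\cS\le0$ at some point of the ray. Hence $S\le0$.
\end{itemize}
Define
\begin{equation}
Q_-=(1-2w_-)\sin^4\theta=2s\sin^3\theta-\sin^4\theta .
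\end{equation}
We have shown that $Q$ is continuous and nondecreasing on $[\theta_0,\pi/2]$, that $Q\ge Q_-$ with equality at $\theta_0$, and that $Q$ is locally constant wherever $Q>Q_-$. These properties force
\begin{equation}
Q(\theta)=\max_{\theta_0\le\theta'\le\theta}Q_-(\theta').
\end{equation}
Indeed, the left side is at least the right side because $Q$ is nondecreasing. For the converse, let $\theta'$ be the last angle in $[\theta_0,\theta]$ at which $Q=Q_-$. Then $Q(\theta)=Q(\theta')=Q_-(\theta')$.

The function $Q_-$ increases up to $\sin\theta=3s/2$, where it equals $27s^4/16$, and decreases afterwards. This determines $w$.

\medskip\noindent
\emph{For every family that approaches the monopole, $\Omega/\OH$ tends to}
\begin{equation}
w(\theta)=
\begin{cases}
0, & \sin\theta\le s,\\[4pt]
1-\dfrac{s}{\sin\theta}, & s\le\sin\theta\le\dfrac{3s}{2},\\[10pt]
\dfrac12-\dfrac{27\,s^4}{32\sin^4\theta}, & \sin\theta\ge\dfrac{3s}{2}.
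\end{cases}
\label{w}
\end{equation}

The polar caps do not rotate. Next to each cap is a band where the light surface lies on the throat. Once $\Omega$ reaches $\OH/3$ the light surface detaches, and this third region exists only for $s<2/3$. In it the equation $dQ/d\theta=0$ is the differential form of the Znajek condition, combined with (ii). For a black hole the constant $Q$ is zero by regularity on the axis, and $w=1/2$. For a wormhole the detached light surface does not reach the axis, and the constant is set by the band.

\subsection{Poynting flux}

Evaluating \eqref{P} at infinity and using dominated convergence, the power of each mouth is
\begin{equation}
P_{\mathrm{BZ}}=\frac{\Phi^2\OH^2}{6\pi}\left[\cF(s)+o(1)\right],\qquad
\cF(s)=6\int_0^1w^2\,(1-\mu^2)\,d\mu ,
\label{power}
\end{equation}
where $\mu=\cos\theta$ and we have restored $\Phi$. The prefactor is the leading-order power of a Kerr black hole with the same mass, spin and flux.

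For $2/3\le s<1$ only the bands contribute. Integrating $6(\sqrt{1-\mu^2}-s)^2$ from $0$ to $\sqrt{1-s^2}$ gives $\cF=\cF_0$, with
\begin{equation}
\cF_0(s)=2(2+s^2)\sqrt{1-s^2}-6s\arccos s .
\label{F0}
\end{equation}
For $s<2/3$ we put $\sigma=3s/2$ and $\mu_1=\sqrt{1-\sigma^2}$. On $0\le\mu\le\mu_1$ the second branch of \eqref{w} must be replaced by the third. The two integrals are
\begin{align}
6\int_0^{\mu_1}\left(\sqrt{1-\mu^2}-s\right)^2d\mu&=\mu_1\left(4+\frac{2\sigma^2}{3}\right)-4\sigma\arccos\sigma,\\
\frac32\int_0^{\mu_1}\left[1-\frac{\sigma^4}{3(1-\mu^2)^2}\right]^2(1-\mu^2)\,d\mu
&=\mu_1\left(1+\frac{\sigma^2}{2}+\frac{\sigma^4}{24}+\frac{\sigma^6}{16}\right)
-\left(\sigma^4-\frac{\sigma^8}{16}\right)\operatorname{artanh}\mu_1 .\nonumber
\end{align}
Therefore, for $0<s<2/3$,
\begin{equation}
\cF(s)=\cF_0(s)+4\sigma\arccos\sigma
-\mu_1\left(3+\frac{\sigma^2}{6}-\frac{\sigma^4}{24}-\frac{\sigma^6}{16}\right)
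-\left(\sigma^4-\frac{\sigma^8}{16}\right)\operatorname{artanh}\mu_1 .
\label{F1}
\end{equation}

Since $w$ decreases with $s$ at each angle, $\cF$ decreases strictly from $1$ to $0$. Table~\ref{tab} lists some values. The Kerr power is recovered as
\begin{equation}
\cF(s)=1-\frac{81}{16}\,s^4\ln\frac1s+O(s^4),
\end{equation}
although no horizon condition has been imposed. For $M=10\,M_\odot$ and a radial field of $10^7$\,G at the throat, \eqref{power} gives $P_{\mathrm{BZ}}\simeq1.1\times10^{36}\,a^2\cF(s)$\,erg\,s$^{-1}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$\lambda/\lc$ & $\to0$ & $1/4$ & $1/2$ & $3/4$ & $9/10$ & $1$\\
\hline\hline
$\Omega/\OH$ at the equator & 0.500 & 0.497 & 0.447 & 0.250 & 0.100 & 0\\
\hline
$\cF$ & 1 & 0.962 & 0.647 & 0.138 & 0.014 & 0
\end{tabular}
\caption{Equatorial angular velocity and power of one mouth relative to a Kerr black hole, from \eqref{w}, \eqref{F0} and \eqref{F1}.}
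\label{tab}
\end{table}

The size of the power does not hinge on the sheet condition \eqref{bc}. If we drop it, we still have $w\le w_-$ for $\sin\theta>s$. At the throat $N\le0$ for these angles, so (i) and \eqref{F2} give $I^2\ge-N\Psi_\theta^2/\Sigma$. In the limit this reads $w^2\ge(1-w)^2-s^2/\sin^2\theta$. Hence every passive sheet obeys
\begin{equation}
\frac12\left(1-\frac{s^2}{\sin^2\theta}\right)\le w\le1-\frac{s}{\sin\theta},\qquad\sin\theta>s .
\end{equation}
The ratio of the two bounds is $2/(1+s/\sin\theta)<2$. Any other passive sheet therefore gives a power within a factor of four of \eqref{power}, and the factor tends to one as $s\to1$.

We can now compare with earlier work. In the model of \cite{EPR} the toroidal field vanishes on and outside the ergosurface. By \eqref{P}, the flux computed there at the innermost stable orbit does not reach infinity. In \cite{EP}, regularity at the inner light surface of the Kerr solution gives $w=1/2$ on all lines, and the analysis covers $s\le1/2+O(a^2)$. That surface lies in the wormhole spacetime only where $w_-\geq1/2$, that is, for $\sin\theta\geq2s$. On the remaining lines $w=1/2$ violates \eqref{window}, so their power would have to come from the other side or from matter with its own energy supply. With a passive throat the dependence on $\lambda$ appears at order $a^2$. At $s=1/2$ it lowers the power by $35\%$, and \eqref{power} also covers the range $1/2<s<1$.

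\section{Conclusions}

We set out to find what replaces the Znajek condition when a horizon is replaced by a throat. A steady force-free field alone cannot draw net power from the rotating Damour--Solodukhin wormhole. With passive dissipation, the open lines that emit are exactly those that enter the ergoregion, and their angular velocity is bounded by \eqref{Ostar}. For a sheet at the throat with no meridional force, the stream equation gives the alternative (A)--(B) at any spin.

At slow rotation this alternative has the unique solution \eqref{w}, and the power of each mouth is the Kerr power times $\cF(\lambda/\lc)$. The wormhole differs from the black hole at leading order in two ways. Its power is lower, and no energy flows along the field lines with $\sin\theta<\lambda/\lc$, so the outflow is hollow.

The closed formulas hold only at leading order in $a$, and the existence of the solutions rests on the formal expansion of the Appendix. At the high spins studied in \cite{EPR} we have the exact statements of Sections~\ref{sec:bz} and \ref{sec:param}, but no value for the power. Solving \eqref{stream} numerically with \eqref{bc} would supply one. We have also kept the metric fixed. By \eqref{p} the sheet absorbs negative energy and angular momentum, so the steady state can last only while their effect on the throat is small. Its stability remains to be studied, since ergoregions without horizons are prone to instability \cite{Friedman}.

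\section{Appendix}

Here we construct, by formal matched expansions, the field with $\Omega=\OH w$ and $I=\OH w\sin^2\theta$ at leading order. We write $\Psi=-\cos\theta+\OH^2u$ and work in the northern hemisphere. We do not resolve the narrow angular layers at $\sin\theta=s$ and $\sin\theta=3s/2$, which belong to $\mathcal E$.

\paragraph{Near the throat.}
For bounded $\xi$, equation \eqref{xi} gives $\Delta\simeq16s^2\OH^2\cosh^2\xi$. With $v=(1-w)\sin\theta/s$, the stream equation and its solution satisfying \eqref{bc} are
\begin{equation}
\partial_\xi\left[\left(1-\frac{v^2}{\cosh^2\xi}\right)u_\xi\right]=-4S,
\qquad u_\xi=-\frac{4S\,\xi\cosh^2\xi}{\cosh^2\xi-v^2}.
\label{u}
\end{equation}
On the cap $v<1$, and $u$ is regular. In the equatorial region $v>1$ and $S=0$, so $u$ is regular across the light surface $\cosh\xi=v$. On the band $v=1$ and $S<0$, and $u_\xi\simeq-4S/\xi$ as $\xi\to0$.

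This singularity is smoothed in a thin layer. We set $\xi=\OH X$ and $\Psi=\Psi(0,\theta)+4s^2\OH^2\,y(X)/b$. Then $N\simeq4s^2\OH^4\,m$ with $m=X^2+y$, and \eqref{stream} becomes
\begin{equation}
(m\,y')'-\tfrac12y'^2=\kappa,\qquad y(0)=0,\qquad\kappa=-\frac{bS}{s^2}>0 .
\label{layer}
\end{equation}
For bounded $y'$, this is equivalent to the fixed-point problem
\begin{equation}
y'=\mathcal T[y'],\qquad
\mathcal T[h](X)=\frac{\kappa X+\frac12\int_0^Xh^2}{X^2+\int_0^Xh}.
\end{equation}
At $h_0=\sqrt{2\kappa}$ we have $\mathcal T[h_0]=h_0^2/(h_0+X)$. The variation of $\mathcal T$ is
\begin{equation}
\delta\mathcal T(X)=\frac{\int_0^X\left(h(X')-\mathcal T[h](X)\right)\delta h(X')\,dX'}{X^2+\int_0^Xh}.
\end{equation}
Thus $\mathcal T$ is a contraction of a small ball around $h_0$, in the supremum norm on a short interval. This gives a local solution with $y'(0)=\sqrt{2\kappa}$.

By \eqref{layer}, $my'$ increases, so $y'$ stays positive. Moreover,
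\begin{equation}
\left(\sqrt m\,y'\right)'=\frac{\kappa-Xy'}{\sqrt m}\le\frac{\kappa}{X}.
\end{equation}
The solution therefore exists for all $X$, with $y'=O(X^{-1}\ln X)$ at large $X$. Then $y'^2$ is integrable and $y=O(\ln^2X)$, so \eqref{layer} gives $y'\sim\kappa/X$. This matches $u_\xi\simeq-4S/\xi$.

\paragraph{Intermediate region.}
For $r-2$ of order one, $u$ satisfies
\begin{equation}
\partial_r\left[\left(1-\frac2r\right)u_r\right]+\frac{\sin\theta}{r^2}\,\partial_\theta\left(\frac{u_\theta}{\sin\theta}\right)=-\frac{S_2(r,\theta)}{r(r-2)},
\end{equation}
where $\OH^2S_2$ is the term of order $a^2$ in \eqref{S} for $\Psi=-\cos\theta$. We have $S_2\to S$ as $r\to2$. At large $r$, $S_2=O(1/r)$, because the terms in $r^2$ cancel when $I=\Omega\sin^2\theta$.

We expand $u$ in the modes $\sin\theta\,dP_l(\cos\theta)/d\theta$, $l\ge1$. By the maximum principle, a homogeneous solution that is regular at $r=2$ cannot decay at infinity. The decaying one therefore contains $\ln(r-2)$. Near $r=2$ we have $\xi\simeq\frac12\ln(r-2)+\text{const}$, and any decaying solution behaves as
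\begin{equation}
u\simeq-2S\xi^2+C_1(\theta)\,\xi+C_0(\theta).
\end{equation}
Matching with \eqref{u} requires $C_1=0$, which fixes the homogeneous part. The function $C_0$ then fixes the free value $u(0,\theta)$. No further condition on $w$ arises, and the correction to $\Psi$ is $O(a^2\ln^2a)$.

\paragraph{Far region.}
For $r\sim1/a$ the metric is flat at leading order. The field $\Psi=-\cos\theta$, $I=\Omega\sin^2\theta$ is then Michel's solution \cite{Michel,GJ}. It is exact for arbitrary $\Omega(\theta)$, is regular at the outer light surface, and satisfies (ii).

\paragraph{Assumptions (i) and (iii).}
Outside the throat region $\frac12F_{\mu\nu}F^{\mu\nu}\simeq r^{-4}>0$. Within it, \eqref{F2} gives
\begin{equation}
\tfrac12F_{\mu\nu}F^{\mu\nu}\simeq\frac1{16}\left(1-\frac{Q}{s^2\sin^2\theta\cosh^2\xi}\right).
\end{equation}
The ratio $Q/(s^2\sin^2\theta)$ equals $\sin^2\theta/s^2$ on the cap and $1-(1-\sin\theta/s)^2$ on the band. In the equatorial region it is at most $3/4$. The field is thus magnetically dominated, except on the circles where the ergosurface meets the throat, where the invariant vanishes.

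Finally, where $I>0$ the vector $p$ of \eqref{p} lies in the $(t,\phi)$ plane and is orthogonal to $\chi$, which is spacelike or null. Hence $p$ is causal. It is future-directed because $(\omega-\Omega)p_\phi<0$, so the sheet is passive.

\end{document}
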